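\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\BA}{{\mathbb A}}
\newcommand{\BD}{{\mathbb D}}
\newcommand{\BE}{{\mathbb E}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BT}{{\mathbb T}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CS}{{\mathcal S}}
\newcommand{\CT}{{\mathcal T}}
\newcommand{\CX}{{\mathcal X}}
\newcommand{\CY}{{\mathcal Y}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fd}{{\mathfrak d}}
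\newcommand{\fp}{{\mathfrak p}}
\newcommand{\cc}{{\mathbf c}}
\newcommand{\ov}{\overline}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\begin{document}
\title{Hilbert's fourteenth problem has a negative answer for
orbits of representations of Dynkin quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every quiver of type $\BD_n$ with $n\geq 66$, in any orientation
and any characteristic, we construct a representation whose orbit has
an algebra of regular functions that is not finitely generated.
Even the cone of highest weights of this algebra is not finitely
generated. More generally, the effective divisor classes on the plane
blown up at any number of generic points can be read off from the
highest weights of an orbit of type $\BD$.
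\end{abstract}

\section{Introduction and the main results}

We work over an algebraically closed field $k$ of arbitrary
characteristic. Let $Q$ be a finite quiver and $M$ a finite
dimensional representation of $Q$, with a vector space $M_x$ at each
vertex $x$. The group $G=\prod_x\GL(M_x)$ acts by base change on the
space of all representations of $Q$ on these vector spaces. We write
$\CO_M=G\star M$ for the orbit of $M$. It is isomorphic to $G/H$,
where $H=\Aut(M)$, and so
$$
k[\CO_M]=k[G]^H.
$$
Whether this algebra is finitely generated is an instance of Hilbert's
fourteenth problem. When it is, $H$ is called a Grosshans subgroup of
$G$, and then $k[Z]^H$ is finitely generated for every affine
$G$-variety $Z$ (see \cite{Gro}, \cite{Arz}).

We denote by $X(K)$ the character group of an algebraic group $K$.
Fix a Borel subgroup $B$ of $G$, and let
$$
\Gamma(M)\subseteq X(B)
$$
be the monoid of weights of the $B$-eigenvectors in $k[\CO_M]$.
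In characteristic zero these are the highest weights of the
irreducible $G$-modules occurring in $k[\CO_M]$. If the algebra
$k[\CO_M]$ is finitely generated, then so is the monoid $\Gamma(M)$.

Suppose that $Q$ is a Dynkin quiver. There are then several reasons to
expect finite generation. The group $G$ has only finitely many orbits.
Zwara \cite{Zwa} proved that the closures $\ov{\CO}_M$ are regular in
codimension two. In types $\BA$ and $\BD$ they are normal and
Cohen--Macaulay, with rational singularities in characteristic zero,
by the work of Bobi\'nski and Zwara \cite{BZ} (see also \cite{KR2}).
The highest weights of the whole representation space form a saturated
monoid, described by inequalities of Horn type (\cite{DW},
\cite{BVW}). Finite generation is also known for nilpotent orbits in
complex semisimple Lie algebras, whose boundaries have codimension at
least two, and for homogeneous spaces of complexity at most one
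\cite{Kno}.

In type $\BA$ and characteristic zero the expectation is confirmed by
known results. Up to smooth factors, the orbit closures are open
subsets of Schubert varieties \cite{KR1}. These are log Fano
\cite{AS}, so all their divisorial algebras are finitely generated
(\cite{BCHM}, \cite[Exercise~90]{Kol}), and $k[\CO_M]$ is a quotient
of the divisorial algebra of the boundary.

We show that the situation in type $\BD$ is entirely different.
For $N\geq 4$, call $N$ points of $\BP^2$ \emph{generic} if the first
four form the standard projective frame and the affine coordinates of
the others are algebraically independent over the prime field of $k$
(we enlarge $k$ if necessary). The Picard group of the blow-up of
$\BP^2$ at these points is $\BZ^{N+1}$, with the basis given by a line
and the exceptional curves. Let
$$
\Eff_N\subseteq\BZ^{N+1}
$$
be the monoid of effective classes. It records for which $d$ and
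$m_1,\ldots,m_N$ there is a plane curve of degree $d$ with
multiplicity at least $m_i$ at the $i$-th point. Our basic result says
that this monoid is a projection of a linear section of some
$\Gamma(M)$.

\begin{thm} \label{universal}
Let $N\geq 4$ and let $Q$ be a quiver of type $\BD_n$, where
$n\geq 4N+30$. Then there are a representation $M$ of $Q$, defined
over the prime field, a free abelian group $\Lambda$ of finite rank,
and homomorphisms
$$
X(B)\xleftarrow{\ \iota\ }\Lambda\xrightarrow{\ \rho\ }\BZ^{N+1}
$$
such that $\rho\left(\iota^{-1}(\Gamma(M))\right)=\Eff_N$.
\end{thm}

A description of the highest weights of the orbits of type $\BD$ would
therefore solve the existence problem for plane curves with generic
multiple points, which is the subject of the conjectures of Nagata and
of Segre, Harbourne, Gimigliano and Hirschowitz (see \cite{RS}).
The case of nine points gives our main result.

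\begin{thm} \label{main}
Every quiver of type $\BD_n$ with $n\geq 66$ has a representation $M$
such that the cone $\BQ_{\geq 0}\Gamma(M)$ is not finitely generated.
In particular, the algebra $k[\CO_M]$ is not finitely generated.
\end{thm}

Thus an orbit of a reductive group in a linear representation with
finitely many orbits need not have a finitely generated algebra of
functions. Moreover, no finite system of linear inequalities describes
the highest weights of $k[\CO_M]$, even up to multiples. We record two
consequences.

\begin{cor} \label{corhilbert}
Let $M$ be as in Theorem~\ref{main}, obtained from
Theorem~\ref{universal} with $N=9$. There is a finite dimensional
$G$-module $Z'$ such that the algebra $k[Z']^{\Aut(M)}$ is not
finitely generated.
\end{cor}

\begin{cor} \label{cordivisor}
Let $M$ be as in Theorem~\ref{main}, and let $D$ be the sum of the
prime divisors of $\ov{\CO}_M$ which do not meet $\CO_M$. Then the
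algebra $\bigoplus_{d\geq 0}H^0(\ov{\CO}_M,\CO(dD))$ is not finitely
generated.
\end{cor}

By \cite{Zwa}, the divisor $D$ is Cartier outside a closed subset of
codimension at least three. The failure in Corollary~\ref{cordivisor}
is thus a property of the singularities of higher codimension. We do
not claim that the bound $66$ is optimal, and we do not settle the
question for the smaller quivers of type $\BD$ or for the types
$\BE_6$, $\BE_7$ and $\BE_8$.

The idea of disproving finite generation by means of plane curves with
multiple points is due to Nagata \cite{Nag1}. Mukai \cite{Muk}
expressed it in terms of total coordinate rings and exceptional
divisors of blow-ups; for later developments see \cite{Tot} and
\cite{Ga2}. In those examples the acting group is built from the
points to be blown up. This is not possible here, since
representations of Dynkin quivers have no parameters. Instead, the
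points will appear as invariants of a general configuration of
subspaces.

In Section~\ref{flag} we construct representations of type $\BD$ with
prescribed endomorphism algebras, and in Section~\ref{semi} we relate
$\Gamma(M)$ to semi-invariants of $\Aut(M)$. Section~\ref{config}
introduces the particular representation and a variety of
configurations attached to it. The blown-up planes are found inside
this variety in Section~\ref{planes}, and the proofs are completed in
Section~\ref{proofs}. Our general references are \cite{Gro} for
invariant theory and \cite{Har} for algebraic geometry.

\section{Two subspaces and a flag} \label{flag}

A vector space with two subspaces and a flag gives a representation of
a quiver of type $\BD$; this link is central in \cite{BZ} and
\cite{KR2}. The flags defined below are special cases of the standard
representatives of the orbits of $\GL(p)\times\GL(q)$ on flag
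varieties \cite{Yam}.

Let $I=I^+\sqcup I^-\sqcup I^0$ be a finite set with maps
$$
\alpha:I\to\{1,\ldots,a\},\qquad\beta:I^0\to\{1,\ldots,b\}.
$$
Let $V^\pm$ be the vector space with basis $e_i^\pm$,
$i\in I^\pm\cup I^0$, and let $V=V^+\oplus V^-$. We put $e_i=e_i^\pm$
for $i\in I^\pm$, and $e_i=e_i^++e_i^-$ for $i\in I^0$. Define a flag
$0=F_0\subseteq F_1\subseteq\cdots\subseteq F_{a+b}=V$ by
\begin{align*}
F_t&=\langle e_i:\ \alpha(i)\leq t\rangle,&&0\leq t\leq a,\\
F_{a+t}&=F_a+\langle e_i^+:\ i\in I^0,\ \beta(i)\leq t\rangle,
 &&0\leq t\leq b.
\end{align*}
We write $j\preceq i$ if $\alpha(j)\leq\alpha(i)$ and one of the
following holds:
\begin{itemize}
\item $i,j\in I^0$ and $\beta(j)\leq\beta(i)$;
\item $i\in I^0$ and $j\notin I^0$;
\item $i,j\in I^+$ or $i,j\in I^-$.
\end{itemize}
This is a preorder on $I$. Let $R$ be the algebra of the matrices
$h=(h_{ji})_{j,i\in I}$ such that $h_{ji}=0$ unless $j\preceq i$.

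\begin{lem} \label{stabilizer}
The formula $h(e_i^\pm)=\sum_{j\in I^\pm\cup I^0}h_{ji}e_j^\pm$
identifies $R$ with the algebra of the endomorphisms of $V$ preserving
$V^+$, $V^-$ and all $F_t$. Under this identification,
$h(e_i)=\sum_{j\preceq i}h_{ji}e_j$.
\end{lem}

\begin{proof}
An endomorphism $h$ preserving $V^+$ and $V^-$ is given by two
matrices $(h^+_{ji})$ and $(h^-_{ji})$. A vector lies in $F_a$ exactly
when its coordinates at $e_j^+$ and $e_j^-$ agree for every
$j\in I^0$. Hence $h$ preserves $F_a$ if and only if
$h^+_{ji}=h^-_{ji}$ for $i,j\in I^0$, and $h^\pm_{ji}=0$ for
$i\in I^\pm$, $j\in I^0$. In this case $h^+$ and $h^-$ are submatrices
of a unique matrix $(h_{ji})$ with $h_{ji}=0$ for $i\in I^\pm$,
$j\notin I^\pm$, and we have $h(e_i)=\sum_jh_{ji}e_j$.

Such an $h$ preserves $F_1,\ldots,F_a$ if and only if $h_{ji}=0$
whenever $\alpha(j)>\alpha(i)$. The classes of the vectors $e_i^+$,
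$i\in I^0$, form a basis of $V/F_a$, in which $h$ has the matrix
$(h_{ji})_{j,i\in I^0}$. So the remaining members of the flag are
preserved if and only if $h_{ji}=0$ whenever $i,j\in I^0$ and
$\beta(j)>\beta(i)$.
\end{proof}

\begin{lem} \label{quiver}
Let $Q$ be a quiver of type $\BD_n$, $n\geq a+b+2$, with branch vertex
$o$. There is a representation $M$ of $Q$, defined over the prime
field, such that:
\begin{enumerate}
\item[(1)] $M_o=V$, and restriction to $M_o$ is an isomorphism
 $\End(M)\to R$;
\item[(2)] $M_\omega\simeq V^-$ as $R$-modules, for some vertex
 $\omega\neq o$;
\item[(3)] for every $t$, the character
 $h\mapsto\det(h\,|\,F_t/F_{t-1})$ of $H=\Aut(M)$ extends to a
 character of $G$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $M_o=V$. If the arrow of some short arm ends at $o$, we represent
it by the inclusion $V^-\to V$. We then represent the other short arm
by $V^+\to V$ or $V\to V/V^+$, according to its orientation. If the
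arrows of both short arms start at $o$, we use $V\to V/V^+$ and
$V\to V/V^-$. In either case one of the two new spaces is isomorphic
to $V^-$.

Let $o=x_0,x_1,\ldots,x_{n-3}$ be the consecutive vertices of the long
arm, so that $M_{x_0}=F_{a+b}/F_0$. Suppose that $M_{x_t}=F_j/F_i$
with $j>i+1$. If the next arrow ends at $x_t$, we represent it by the
inclusion $F_{j-1}/F_i\to F_j/F_i$. Otherwise we use the projection
$F_j/F_i\to F_j/F_{i+1}$. After $a+b-1\leq n-3$ steps a single factor
of the flag is left, and we put the zero space at any further vertices.

All maps directed towards $o$ are injective, and all maps directed
away from $o$ are surjective. Therefore an endomorphism of $V$ has at
most one extension to $M$, and it has one exactly when it preserves
$V^+$, $V^-$ and the flag. Together with Lemma~\ref{stabilizer} this
gives (1) and (2). Each character in (3) is the restriction of
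$g\mapsto\det g_{x_t}/\det g_{x_{t+1}}$ for some $t$, or of
$g\mapsto\det g_{x_{a+b-1}}$.
\end{proof}

\section{Reduction to semi-invariants} \label{semi}

Let $M$ be the representation of Lemma~\ref{quiver}. Choose integers
$0<r<s$ with $r<\dim V$ and $s-r<\dim V^-$. Put
$$
Z=\Hom(M_o,k^r)\oplus\Hom(M_\omega,k^{s-r}),\qquad
J=\GL(r)\times\GL(s-r).
$$
The group $J$ acts on $Z$ on the left and $G$ acts on the right. Let
$\Lambda=X(J)\oplus X(G)$. By a \emph{semi-invariant of weight}
$(\psi,\theta)\in\Lambda$ we mean a nonzero polynomial
$\varphi\in k[Z]$ such that
$$
\varphi(\gamma\zeta h)=\psi(\gamma)\theta(h)\varphi(\zeta)
\qquad\text{for all }\gamma\in J,\ \zeta\in Z,\ h\in H.
$$
Let $\Lambda_+\subseteq\Lambda$ be the set of weights of
semi-invariants. The next fact is a form of the classical transfer
principle (see \cite[Section~9]{Gro}).

\begin{prop} \label{transfer}
There is a homomorphism $\iota:\Lambda\to X(B)$ such that
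$\Lambda_+=\iota^{-1}(\Gamma(M))$.
\end{prop}

\begin{proof}
Let $Z^{\rm sur}\subset Z$ be the open set of pairs of surjections.
By the choice of $r$ and $s$, its complement has codimension at least
two. Take $\zeta_0\in Z^{\rm sur}$ whose two kernels are $B$-stable,
and let $G'\supseteq B$ be the parabolic subgroup of $G$ stabilizing
these kernels. The equality $\zeta_0g'=\sigma(g')\zeta_0$ defines a
homomorphism $\sigma:G'\to J$. The map
$$
J\times G\to Z^{\rm sur},\qquad(\gamma,g)\mapsto\gamma\zeta_0g,
$$
is a principal $G'$-bundle for the action
$g'\cdot(\gamma,g)=(\gamma\sigma(g')^{-1},g'g)$. We define
$\iota(\psi,\theta)$ as the restriction to $B$ of the character
$\chi=\theta\cdot(\psi\circ\sigma)^{-1}$ of $G'$.

If $\varphi$ is a semi-invariant of weight $(\psi,\theta)$, then
$g\mapsto\theta(g)^{-1}\varphi(\zeta_0g)$ is a nonzero element of
$k[G]^H=k[\CO_M]$, and it is a $B$-eigenvector of weight
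$\iota(\psi,\theta)$.

Conversely, let $f\in k[\CO_M]$ be a $B$-eigenvector of this weight.
The map $g'\mapsto\chi(g')^{-1}\,g'\cdot f$ induces a morphism from
the connected projective variety $G'/B$ to a finite dimensional vector
space, so it is constant. Hence the function
$(\gamma,g)\mapsto\psi(\gamma)\theta(g)f(g\star M)$ is $G'$-invariant.
It descends to $Z^{\rm sur}$ and extends to $Z$, where it is a
semi-invariant of weight $(\psi,\theta)$.
\end{proof}

We shall use the following coordinates on $Z$. Let
$$
E^+=k^r,\qquad E^-=k^r\oplus k^{s-r},\qquad E=E^+\oplus E^-,
$$
with the natural actions of $J$. By Lemma~\ref{quiver}, we have
$Z=\Hom(V^+,E^+)\oplus\Hom(V^-,E^-)$, compatibly with the actions of
$J$ and $H$. Thus a point $\zeta\in Z$ is the same as a family of
vectors $\zeta_i=\zeta(e_i)$, $i\in I$, where $\zeta_i\in E^\pm$ for
$i\in I^\pm$ and $\zeta_i\in E$ for $i\in I^0$. By
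Lemma~\ref{stabilizer}, $H$ is the group of units of $R$ and
\begin{equation} \label{action}
(\zeta h)_i=\sum_{j\preceq i}h_{ji}\zeta_j.
\end{equation}

\section{Configurations of subspaces} \label{config}

From now on $N\geq 4$ is fixed. We put
$$
m=N+6,\qquad L=m+3,\qquad r=4N+10,
$$
$$
q_1=\cdots=q_m=r-1,\qquad q_{m+1}=q_{m+2}=q_{m+3}=3,\qquad
s=\sum_{l=1}^Lq_l.
$$
Let $I$ be the disjoint union of the following blocks.
$$
\begin{array}{c|c|c|c|c}
\text{block}&\text{range}&\text{part of}&\text{size}&\alpha\\ \hline
\fp&&I^+&1&2\\
\fc_l&1\leq l<L&I^-&q_l&l+2\\
\fd_l&1\leq l<L&I^0&q_{l+1}&1\\
\fd_L&&I^0&r&1\\
\fb_l&1\leq l\leq L&I^0&1&l+1\\
\fb'_l&1\leq l\leq N&I^0&2&l+1
\end{array}
$$
The map $\beta$ is constant on the blocks of $I^0$ and numbers them in
the order
$$
\fd_L,\fb_L,\ \ldots,\ \fd_{N+1},\fb_{N+1},\quad
\fd_N,\fb_N,\fb'_N,\ \ldots,\ \fd_1,\fb_1,\fb'_1.
$$
Thus $a=L+1$, $b=2L+N$ and $a+b+2=4N+30$. Given a quiver of type
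$\BD_n$ with $n\geq 4N+30$, we let $M$ be the representation of
Lemma~\ref{quiver}. Since $\dim V^-\geq\sum_l|\fd_l|=s+1$, the
integers $r$ and $s$ satisfy the assumptions of Section~\ref{semi}.
For $N=9$ we have $\dim V^+=722$ and $\dim V^-=1402$.

For a block $\mathfrak x$, let ${\downarrow}\mathfrak x$ be the set of
all $j$ with $j\preceq i$ for $i\in\mathfrak x$. The definition of
$\preceq$ gives
\begin{equation} \label{downsets}
\begin{gathered}
{\downarrow}\fp=\fp,\qquad
{\downarrow}\fc_l=\bigcup_{j\leq l}\fc_j,\qquad
{\downarrow}\fd_l=\bigcup_{j\geq l}\fd_j,\\
{\downarrow}\fb_l=\fb_l\cup\fp\cup\bigcup_{j<l}\fc_j
 \cup\bigcup_{j\geq l}\fd_j,\qquad
{\downarrow}\fb'_l=\fb'_l\cup{\downarrow}\fb_l.
\end{gathered}
\end{equation}

\begin{lem} \label{characters}
Every character of $H$ extends to a character of $G$.
\end{lem}

\begin{proof}
By \eqref{downsets}, the blocks are the equivalence classes of
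$\preceq$. Hence $X(H)$ is generated by the determinants of the
diagonal blocks of $h$. For a block in $I^0$, this is the determinant
of $h$ on some $F_{a+t}/F_{a+t-1}$, which extends by
Lemma~\ref{quiver}. For $2\leq t\leq a$, the determinant of $h$ on
$F_t/F_{t-1}$ is the product of the determinants of the blocks with
$\alpha=t$. Exactly one of these blocks lies outside $I^0$, and each
of $\fp,\fc_1,\ldots,\fc_{L-1}$ occurs in this way. So their
determinants extend as well.
\end{proof}

By a \emph{configuration} we mean a system
$$
\cc=\left(p,\ (A_l)_{l\leq L},\ (K_l)_{l\leq L},\
(\Pi_l)_{l\leq N}\right)
$$
of subspaces of $E^+=k^r$ such that $\dim p=1$,
$$
p\cap A_l=0,\quad p+A_l\subset K_l\quad(l\leq L),\qquad
p+A_l\subset\Pi_l\subset K_l\quad(l\leq N),
$$
and the dimensions are as follows.
$$
\begin{array}{c|c|c|c}
&\dim A_l&\dim\Pi_l&\dim K_l\\ \hline
1\leq l\leq N&1&3&5\\
N<l\leq m&1&&3\\
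m<l\leq L&r-3&&r-1
\end{array}
$$
The configurations form a smooth irreducible variety $\CX$ with an
action of $\GL(r)$.

For $\zeta\in Z$, let $C_l\subseteq E$ be the span of the $r+s-q_l$
vectors $\zeta_i$ with
$i\in\bigcup_{j<l}\fc_j\cup\bigcup_{j\geq l}\fd_j$. For a block
$\mathfrak x$, let $E(\mathfrak x)$ be the span of the vectors
$\zeta_i$ with $i\in{\downarrow}\mathfrak x$. Let $Z_1\subseteq Z$ be
the open set where, for each block $\mathfrak x$, these vectors are
linearly independent, and where $E^++C_l=E$ for each $l$. For
$\zeta\in Z_1$ we put
\begin{gather*}
p=E(\fp),\qquad A_l=E^+\cap C_l,\qquad
K_l=E^+\cap E(\fb_l)\quad(l>N),\\
\Pi_l=E^+\cap E(\fb_l),\qquad K_l=E^+\cap E(\fb'_l)\quad(l\leq N).
\end{gather*}
The inclusion of $E^+$ in $E$ induces isomorphisms
\begin{equation} \label{quotients}
E^+/A_l\xrightarrow{\ \simeq\ }E/C_l
\end{equation}
of spaces of dimension $q_l$. It follows that the above subspaces form
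a configuration, and we obtain a morphism
$$
\kappa:Z_1\to\CX.
$$
By \eqref{action}, the set $Z_1$ is stable under $J$ and $H$, and
$\kappa$ is constant on $H$-orbits. It is also equivariant with
respect to the projection $J\to\GL(r)$.

\begin{lem} \label{lifting}
The morphism $\kappa$ is surjective. Moreover, let $\zeta\in Z_1$, and
let $\tau:\CY\to\CX$ be a morphism of varieties along which the
subspaces $A_l$ are constant and equal to those of $\kappa(\zeta)$.
Then there are an open covering $(\CY_\xi)$ of $\CY$, morphisms
$\zeta^\xi:\CY_\xi\to Z_1$, and a cocycle
$h_{\xi\eta}:\CY_\xi\cap\CY_\eta\to H$ such that:
\begin{enumerate}
\item[(1)] $\kappa\circ\zeta^\xi=\tau$ on $\CY_\xi$, and
 $\zeta^\eta=\zeta^\xi h_{\xi\eta}$ on $\CY_\xi\cap\CY_\eta$;
\item[(2)] $\zeta^\xi(y)\in\zeta H$ whenever $y\in\CY_\xi$ and
 $\tau(y)=\kappa(\zeta)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cc$ be a configuration. Choose surjections
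$\phi_l:E^+\to k^{q_l}$ with kernels $A_l$, and a decomposition
$E^-=\bigoplus_lk^{q_l}$. For $l<L$, let the vectors indexed by
$\fc_l$ form a basis of the $l$-th summand, and let those indexed by
$\fd_l$ form a basis of the $(l+1)$-st summand. Let the vectors
indexed by $\fd_L$ form a basis of
$\{e-\sum_l\phi_l(e):e\in E^+\}$. Then $C_l$ is the kernel of the map
$$
E\to k^{q_l},\qquad(e,y_1,\ldots,y_L)\mapsto\phi_l(e)+y_l.
$$
Hence $E^+\cap C_l=A_l$ and $E^++C_l=E$.

The remaining vectors are chosen in $E^+$. For $\fp$ we take a basis
of $p$. For $l>N$, the vector of $\fb_l$ represents a basis of
$K_l/(p+A_l)$. For $l\leq N$, the vectors of $\fb_l$ and $\fb'_l$
represent bases of $\Pi_l/(p+A_l)$ and $K_l/\Pi_l$, respectively.
By \eqref{quotients}, this is a point of $Z_1$ lying over $\cc$.

For the second claim, keep the vectors of $\zeta$ indexed by the
blocks $\fc_l$ and $\fd_l$, and choose the remaining vectors as above.
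Locally on $\CY$ they can be chosen to depend regularly on the point,
and this gives the morphisms $\zeta^\xi$. Suppose that two points of
$Z_1$ have the same vectors in the blocks $\fc_l$, $\fd_l$ and the
same configuration. By \eqref{quotients}, they have the same spaces
$E(\mathfrak x)$. The vectors indexed by ${\downarrow}\mathfrak x$
form a basis of $E(\mathfrak x)$. So, by \eqref{action}, the two
points differ by a unique element of $H$, which depends regularly on
them. This gives the cocycle and proves (2).
\end{proof}

\section{Blown-up planes} \label{planes}

Let $\CB\subseteq(\BP^2)^N$ be the variety of sequences of $N$
distinct points whose first four members form the standard projective
frame. Let $\CS\to\CB$ be the family of the corresponding blow-ups.
We describe the fibre over $(\ov w_1,\ldots,\ov w_N)$ as the set of
tuples $(z,\ell_1,\ldots,\ell_N)$, where $z\in\BP^2$ and $\ell_i$ is a
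line containing $z$ and $\ov w_i$. The variety $\CS$ is smooth, and
the family is defined over the prime field.

\begin{prop} \label{longprop}
There are a nonempty $\GL(r)$-stable open subset
$\CX_0\subseteq\CX$ and a $\GL(r)$-invariant morphism
$f:\CX_0\to\CS$ with the following properties.
\begin{enumerate}
\item[(1)] The composition $\CX_0\to\CS\to\CB$ is dominant.
\item[(2)] Let $\cc\in\CX_0$, and let $S$ be the fibre of
 $\CS\to\CB$ containing $f(\cc)$. Then there are
 \begin{itemize}
 \item a vector bundle $\CE\to S$ which is a direct sum of line
  bundles having nonzero sections,
 \item an open subset $\CY\subseteq\CE$ whose complement has
  codimension at least two, and
 \item a morphism $\tau:\CY\to\CX_0$,
 \end{itemize}
 such that $\cc\in\tau(\CY)$, the subspaces $A_l$ are constant along
 $\tau$, and $f\circ\tau$ is the projection $\CY\to S$.
\end{enumerate}
\end{prop}

\noindent\textit{Proof of Proposition~\ref{longprop}.}
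The idea is to fix the space $E^+/p$ together with the subspaces
$K_l/p$, and to move the projection from $E^+$ onto this space.

By a \emph{datum} we mean subspaces $A_1,\ldots,A_L$ of $E^+$ with
$\dim A_l=r-q_l$, a vector space $T$ of dimension $r-1=4N+9$, and
subspaces $\ov K_1,\ldots,\ov K_L$ of $T$. Here $\ov K_l$ has
dimension $4$ for $l\leq N$, has dimension $2$ for $N<l\leq m$, and is
a hyperplane for $l>m$. In what follows, $i$ ranges over $1,\ldots,N$
and $j$ over $1,2,3$. For a datum we put
$$
U=\sum_{l\leq m}A_l,\qquad T_j=T/\ov K_{m+j},\qquad
\ov T=T_1\oplus T_2\oplus T_3,
$$
and we denote by $\pi:T\to\ov T$ the natural map. Let $W$ be the space
of linear maps $z=(z_1,z_2,z_3):E^+\to\ov T$ such that
$$
z_j(A_{m+j})=0\ \text{ for all }j,\qquad
z(A_l)\subseteq\pi(\ov K_l)\ \text{ for }N<l\leq m.
$$
Finally, let
$$
Y_i=\ov K_i\cap\sum_{l\leq m,\ l\neq i}\ov K_l,
\qquad\text{and}\qquad Y_l=\ov K_l\ \text{ for }N<l\leq m.
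$$
We call the datum \emph{general} if the following conditions hold.
\begin{enumerate}
\item[(G1)] $\dim U=m$, and the map
 $\bigoplus_jA_{m+j}^\perp\to U^*$ given by restriction is injective.
\item[(G2)] The sum map $\bigoplus_{l\leq m}\ov K_l\to T$ is
 surjective, and its kernel $\Theta$ projects injectively to each
 $\ov K_i$.
\item[(G3)] The map $\pi$ is injective on $Y_l$ for every $l\leq m$.
\item[(G4)] $\dim W=3$, the natural maps $W\to\Hom(A_i,\ov T)$ and
 $W\to\Hom(E^+/A_{m+j},T_j)$ are bijective, and the maps
 $W\to\Hom(A_l,\pi(\ov K_l))$ are surjective for $N<l\leq m$.
\end{enumerate}
In (G2) we have $\dim\Theta=(4N+12)-(4N+9)=3$, and the image of
$\Theta$ in $\ov K_i$ is $Y_i$. So for a general datum $\pi$ maps each
$Y_i$ isomorphically onto $\ov T$.

\begin{step} \label{step1}
For a fixed space $T$, the general data form a nonempty open subset of
the variety of all data.
\end{step}

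\begin{proof}
The variety of all data is a product of Grassmannians, hence
irreducible. Consider the following three conditions: (G1); (G2)
together with (G3); and (G4) together with the injectivity of $\pi$ on
$\ov K_l$ for $N<l\leq m$. Each defines an open subset, so it suffices
to satisfy them separately.

Condition (G1) can be satisfied because $9\leq m\leq r$. For (G2),
start with abstract spaces $\ov K_l$, $l\leq m$, and identify $T$ with
the quotient of their direct sum by a general subspace of dimension
three. Then (G3) holds for a general choice of the three hyperplanes.

For (G4), choose the hyperplanes so that $\pi$ is surjective, and
identify each $T_j$ with $k$. The planes $\pi(\ov K_l)\subset k^3$,
$N<l\leq m$, can then be prescribed arbitrarily. Choose the spaces
$A_{m+j}$ with independent annihilators, and fix a basis of each
annihilator. A vector $v\in E^+$ then determines a triple
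$(v^1,v^2,v^3)$ of vectors in $k^3$, and every triple occurs. A map
$z$ with $z_j(A_{m+j})=0$ is given by three vectors $z_j\in k^3$, and
$$
z(v)=(z_1\cdot v^1,\ z_2\cdot v^2,\ z_3\cdot v^3).
$$
Let $\delta_t$, $t\in\BZ/3\BZ$, be the standard basis of $k^3$. For
the six indices $N<l\leq m$, choose a generator of $A_l$ and the plane
$\pi(\ov K_l)$ to be
$$
(\delta_t,\delta_t,\delta_{t+1}),\ \{y_1=y_2\}
\qquad\text{and}\qquad
(\delta_{t+1},\delta_t,\delta_t),\ \{y_2=y_3\},
\qquad t\in\BZ/3\BZ.
$$
Then $W=\{z_1=z_2=z_3\}$, and evaluation at each of the six generators
maps $W$ onto the corresponding plane. Finally, let each $A_i$ be
generated by a vector with the triple $(\delta_1,\delta_2,\delta_3)$.
All parts of (G4) now hold.
\end{proof}

Fix a general datum and generators $v_l$ of $A_l$, $l\leq m$. For
$z\in W$, let $y_l(z)$ be the unique vector in $Y_l$ with
$$
\pi(y_l(z))=z(v_l).
$$
By (G3) and (G4), the maps $y_i:W\to Y_i$ are isomorphisms, and for
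$N<l\leq m$ the kernel of $y_l$ is a point $o_l$ of the projective
plane $\BP(W)$. A one-dimensional subspace $w_i\subset Y_i$
corresponds under $y_i$ to a point $\ov w_i\in\BP(W)$. We call
$(w_1,\ldots,w_N)$ a \emph{marking} if the points $\ov w_i$ are
pairwise distinct, are different from the six points $o_l$, and no
three of the first four are collinear. A marking identifies $\BP(W)$
with $\BP^2$, by sending $\ov w_1,\ldots,\ov w_4$ to the standard
frame, and so it determines a point of $\CB$. None of these points
depends on the choice of the generators $v_l$.

Every configuration $\cc$ gives a datum, with $T=E^+/p$ and
$\ov K_l=K_l/p$, and also planes $\ov\Pi_i=\Pi_i/p\subset\ov K_i$.
We let $\CX_0$ be the set of configurations for which
\begin{itemize}
\item the datum is general,
\item $\ov\Pi_i\not\subseteq Y_i$ and $\pi$ is injective on
 $\ov\Pi_i$, for all $i$, and
\item the subspaces $w_i=\ov\Pi_i\cap Y_i$ form a marking.
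\end{itemize}
This set is open and $\GL(r)$-stable. For $\cc\in\CX_0$, the
composition $z_\cc:E^+\to T\to\ov T$ is a nonzero element of $W$, and
$$
\ell_i=\BP\left(\{z\in W:\ z(A_i)\subseteq\pi(\ov\Pi_i)\}\right)
$$
is a line in $\BP(W)$ through $[z_\cc]$ and $\ov w_i$. Using the
identification $\BP(W)=\BP^2$ given by the marking, we set
$$
f(\cc)=\left((\ov w_1,\ldots,\ov w_N),\ [z_\cc],\
\ell_1,\ldots,\ell_N\right)\in\CS.
$$
All the spaces involved form vector bundles over $\CX_0$, so $f$ is a
morphism. It is $\GL(r)$-invariant by construction.

We now fix an arbitrary general datum with a marking, and construct
$\CE$, $\CY$ and $\tau$. Let $S$ be the blow-up of $\BP(W)$ at the
points $\ov w_i$. Let $\varepsilon_i$ be a generator of
$\ov K_i\cap\Ker\pi$, so that $\ov K_i=Y_i\oplus k\varepsilon_i$, and
let $T'=\sum_{l\leq m}Y_l$. Since
$\Theta\subseteq\bigoplus_{l\leq m}Y_l$, condition (G2) gives
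\begin{equation} \label{decomposition}
T=T'\oplus\bigoplus_ik\varepsilon_i,\qquad
\Ker\pi=(T'\cap\Ker\pi)\oplus\bigoplus_ik\varepsilon_i.
\end{equation}
Let an element $t=(t_0,\ldots,t_N)$ of the torus $\BT=(k^*)^{N+1}$ act
on $T'$ by the scalar $t_0$ and on $\varepsilon_i$ by the scalar
$t_i$. Then $\pi\circ t=t_0\pi$, and so $\BT$ preserves all the
subspaces $\ov K_l$.

Consider the vector space
$$
\CL=\{P\in\Hom(E^+,T):\ P(A_l)\subseteq\ov K_l
\text{ for all }l\leq L\}.
$$
For $P\in\CL$, the map $z=\pi P$ belongs to $W$, and
\begin{equation} \label{values}
P(v_i)=y_i(z)+x_i\varepsilon_i,\qquad
P(v_l)=y_l(z)\quad(N<l\leq m)
\end{equation}
for some scalars $x_i$. Conversely, given $z\in W$ and scalars $x_i$,
every linear map $P$ satisfying $\pi P=z$ and \eqref{values} belongs
to $\CL$. Fix a complement $U'$ of $U$ in $E^+$, and let $P'$ be the
component of $P|_{U'}$ in the second summand of
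$T=Y_1\oplus\Ker\pi$. We obtain a linear isomorphism
\begin{equation} \label{coordinates}
\CL\simeq W\times k^N\times\Hom(U',\Ker\pi),\qquad
P\mapsto(z,(x_i),P').
\end{equation}
In these coordinates, $tP$ corresponds to $(t_0z,(t_ix_i),tP')$.

Let $\nu_i:W\to Y_i/w_i$ be the map induced by $y_i$. It is surjective
and its kernel is $\ov w_i$. Let $\CT$ be the variety of tuples
$(z,(x_i),(u_i))$ such that
\begin{equation} \label{torsor}
0\neq z\in W,\qquad x_i\in k,\qquad 0\neq u_i\in Y_i/w_i,\qquad
\nu_i(z)=x_iu_i.
\end{equation}
The torus acts on $\CT$ by
$t\cdot(z,(x_i),(u_i))=(t_0z,(t_ix_i),(t_0t_i^{-1}u_i))$. Put
$$
\widetilde\CE=\CT\times\Hom(U',\Ker\pi).
$$
Using \eqref{coordinates}, we write the points of $\widetilde\CE$ as
pairs $(P,u)$.

\begin{step} \label{step2}
The variety $\CT$ is a principal $\BT$-bundle over $S$. The quotient
$\CE=\widetilde\CE/\BT$ is a vector bundle on $S$, and it is a direct
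sum of line bundles having nonzero sections.
\end{step}

\begin{proof}
We map $\CT$ to $S$ by taking the point $[z]$ and the lines
$\ell_i=\BP(\nu_i^{-1}(ku_i))$. To lift a point of $S$, one chooses
nonzero vectors $z,u_1,\ldots,u_N$ in $N+1$ given one-dimensional
spaces, and then \eqref{torsor} determines the scalars $x_i$. The
characters $t_0,t_0t_1^{-1},\ldots,t_0t_N^{-1}$ form a basis of
$X(\BT)$, so the first claim follows. (This is the usual universal
torsor of $S$.)

By \eqref{decomposition}, the weights of $\BT$ in $\Hom(U',\Ker\pi)$
are among $t_0,\ldots,t_N$. Hence $\CE$ is a direct sum of line
bundles associated with these characters. A section of such a line
bundle is a function on $\CT$ which transforms by the corresponding
character. A nonzero linear form in $z$ and the functions $x_i$ are
nonzero sections.
\end{proof}

Let $\widetilde\CY\subseteq\widetilde\CE$ be the open $\BT$-stable set
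of the pairs $(P,u)$ such that $P$ is surjective and is injective on
each $A_l$, $l\leq L$. Put $\CY=\widetilde\CY/\BT$.

\begin{step} \label{step3}
The complement of $\CY$ in $\CE$ has codimension at least two.
\end{step}

\begin{proof}
The points $o_l$ are not blown up, so their preimage in $\CE$ has
codimension two. Fix a point of $\CT$ with $[z]$ different from all
$o_l$. The fibre of $\widetilde\CE$ over it is the affine space
$\mathcal A$ of all maps $P$ with $\pi P=z$ whose restriction to $U$
is given by \eqref{values}. It suffices to show that
$\mathcal A\setminus\widetilde\CY$ has codimension at least two in
$\mathcal A$. Note that if $U''$ is any complement of $U$ in $E^+$,
then $P\mapsto P|_{U''}$ identifies $\mathcal A$ with the space of all
lifts of $z|_{U''}$ along $\pi$.

We first show that $P$ is injective on $U$, and in particular on
$A_1,\ldots,A_m$. The vectors $P(v_l)\in\ov K_l$ are nonzero, by
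\eqref{values} and the choice of $z$. A nontrivial linear relation
between them would give a nonzero element of $\Theta$. By (G2), its
$i$-th component would be a nonzero multiple of $P(v_i)$ lying in
$Y_i$, for every $i$. Then all $x_i$ would vanish, and \eqref{torsor}
would give $[z]=\ov w_1=\ov w_2$, a contradiction.

Next we consider surjectivity. Each $z_j$ is nonzero by (G4). Hence
the restrictions of $z_1$, $z_2$ and $z_3$ to $U$ are linearly
independent by (G1), that is, $z(U)=\ov T$. Thus $P(U)+\Ker\pi=T$, and
the affine map
$$
\mathcal A\to\Hom(U',T/P(U))
$$
is surjective. The two spaces on the right have dimensions $r-m$ and
$r-m-1$, so the nonsurjective maps between them form a subset of
codimension two. Its preimage is exactly the set of nonsurjective maps
$P$ in $\mathcal A$.

Finally let $A=A_{m+j}$. By (G1) we have $A+U=E^+$, so we may choose
$U''$ with $A=(A\cap U)\oplus U''$, and $\dim(A\cap U)=m-3$. The
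annihilator of $A\cap U$ in $U^*$ is the image of $A^\perp$. By (G1)
again, the two components of $z$ other than $z_j$ are linearly
independent on $A\cap U$. Therefore
$P(A\cap U)+\Ker\pi=\ov K_{m+j}$, and the affine map
$$
\mathcal A\to\Hom\left(U'',\ov K_{m+j}/P(A\cap U)\right)
$$
is surjective. The two spaces now have dimensions $r-m$ and $r-m+1$,
so the noninjective maps form a subset of codimension two. Its
preimage is the set of maps $P$ which are not injective on $A$.
\end{proof}

\begin{step} \label{step4}
There is a morphism $\tau:\CY\to\CX_0$, along which the subspaces
$A_l$ are those of the given datum, such that $f\circ\tau$ is the
projection $\CY\to S$. If the marked datum comes from a configuration
$\cc\in\CX_0$, then $\cc\in\tau(\CY)$.
\end{step}

\begin{proof}
For $(P,u)\in\widetilde\CY$, let $\ov\Pi_i\subset\ov K_i$ be the plane
containing $w_i$ such that
\begin{equation} \label{plane}
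\ov\Pi_i/w_i=k(u_i+\varepsilon_i)
\subset(Y_i/w_i)\oplus k\varepsilon_i.
\end{equation}
By \eqref{values} and \eqref{torsor}, the class of $P(v_i)$ modulo
$w_i$ is $x_i(u_i+\varepsilon_i)$. Hence $P(A_i)\subset\ov\Pi_i$.
It follows that the subspaces
$$
p=\Ker P,\qquad A_l,\qquad K_l=P^{-1}(\ov K_l),\qquad
\Pi_i=P^{-1}(\ov\Pi_i)
$$
form a configuration. An element $t\in\BT$ replaces $P$ by $tP$ and
$\ov\Pi_i$ by $t\ov\Pi_i$, so it does not change this configuration.
We obtain a morphism $\tau:\CY\to\CX$.

The map $P$ induces an isomorphism $E^+/p\to T$ which carries the
datum of the configuration to the given datum. By \eqref{plane},
$\ov\Pi_i\cap Y_i=w_i$. The map $\pi$ is injective on $\ov\Pi_i$
because $u_i\neq 0$. So the configuration belongs to $\CX_0$ and its
marking is the given one. Its distinguished element of $W$ is
$\pi P=z$. An element $z'\in W$ satisfies
$z'(v_i)\in\pi(\ov\Pi_i)$ if and only if $\nu_i(z')\in ku_i$. This
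shows that $f\circ\tau$ is the projection to $S$.

If the marked datum comes from $\cc\in\CX_0$, let $P:E^+\to E^+/p$ be
the projection. Since $\ov\Pi_i\not\subseteq Y_i$, the formula
\eqref{plane} defines vectors $u_i$. They are nonzero since
$\varepsilon_i\notin\ov\Pi_i$. The relations $\nu_i(z)=x_iu_i$ follow
from $P(v_i)\in\ov\Pi_i$. Thus $(P,u)\in\widetilde\CY$, and its
configuration is $\cc$.
\end{proof}

Steps~\ref{step2}, \ref{step3} and \ref{step4} prove (2). By
Step~\ref{step1} there is a general datum, and its markings correspond
to the points of a dense open subset of $\BP(W)^N$. By
Steps~\ref{step3} and \ref{step4}, the point of $\CB$ determined by
any of these markings lies in the image of $\CX_0$. Hence $\CX_0$ is
nonempty and (1) holds.
\qed

\section{Proofs of the main results} \label{proofs}

\noindent\textit{Proof of Theorem~\ref{universal}.}
Let $M$ be the representation of Section~\ref{config}, and let
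$\Lambda$, $\Lambda_+$ and $\iota$ be as in Section~\ref{semi}.
By Proposition~\ref{transfer}, we have to find a homomorphism
$\rho:\Lambda\to\BZ^{N+1}$ with $\rho(\Lambda_+)=\Eff_N$. The set
$\Lambda_+$ does not change when the ground field is extended, so we
may assume that $k$ is uncountable.

Choose a semi-invariant $\varphi_\lambda$ for each of the countably
many weights $\lambda\in\Lambda_+$. The set $Z_0=\kappa^{-1}(\CX_0)$
is nonempty and open in $Z$, and it dominates $\CB$, by
Lemma~\ref{lifting} and Proposition~\ref{longprop}. Hence there is a
point $\zeta\in Z_0$ such that
\begin{itemize}
\item $\varphi_\lambda(\zeta)\neq 0$ for all $\lambda\in\Lambda_+$,
 and
\item the image $\ov w$ of $\zeta$ in $\CB$ is a sequence of generic
 points.
\end{itemize}
Apply Proposition~\ref{longprop} to $\cc=\kappa(\zeta)$, obtaining
$S$, $\CE$, $\CY$ and $\tau$. Since $\CE$ is a vector bundle over the
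smooth surface $S$ and $\CE\setminus\CY$ has codimension at least two,
pullback gives an isomorphism
$$
\BZ^{N+1}=\Pic S\xrightarrow{\ \simeq\ }\Pic\CY.
$$
Let $\zeta^\xi$ and $h_{\xi\eta}$ be given by Lemma~\ref{lifting}.
For $\lambda=(\psi,\theta)\in\Lambda$, we define $\rho(\lambda)$ as
the class of the line bundle on $\CY$ whose sections are the families
of functions $(g_\xi)$ with $g_\eta=\theta(h_{\xi\eta})g_\xi$. Then
$\rho$ is a homomorphism. For any semi-invariant $\varphi$ of weight
$\lambda$, the functions $\varphi\circ\zeta^\xi$ form a section of
this line bundle.

Let $\lambda\in\Lambda_+$, and let $\mathcal F$ be a line bundle on
$S$ of class $\rho(\lambda)$. The section defined by
$\varphi_\lambda$ is nonzero, by Lemma~\ref{lifting}(2), since
$\kappa(\zeta)\in\tau(\CY)$ and $\varphi_\lambda(\zeta)\neq 0$. It
extends from $\CY$ to $\CE$, and therefore
$$
\bigoplus_{d\geq 0}H^0\left(S,\mathcal F\otimes
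\operatorname{Sym}^d\CE^*\right)\neq 0.
$$
The bundle $\CE$ is a direct sum of line bundles with effective
classes. Hence $\rho(\lambda)-e$ is effective for some effective class
$e$, and so $\rho(\lambda)\in\Eff_N$.

Conversely, let $e\in\Eff_N$, and let $k_0$ be the prime field. Since
$\ov w$ is generic, $S$ is obtained by extension of scalars from the
generic fibre of the family $\CS\to\CB$ over $k_0$. Spaces of sections
commute with extension of scalars, so $e$ is the class of an effective
divisor $C$ defined on this generic fibre. Taking its closure, we get
an effective Cartier divisor $\CC$ on the smooth variety $\CS$ which
does not contain $S$ and satisfies $\CC|_S=C$.

The image of $f\circ\kappa:Z_0\to\CS$ contains a dense subset of $S$.
Hence $(f\circ\kappa)^*\CC$ is a well defined effective divisor on
$Z_0$. It is invariant under $J$ and $H$, because $f\circ\kappa$ is.
Its closure in the affine space $Z$ is the divisor of a polynomial
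$\varphi$, and the line $k\varphi$ is stable under $J$ and $H$. By
Lemma~\ref{characters}, $\varphi$ is a semi-invariant of some weight
$\lambda\in\Lambda_+$. Since $f\circ\kappa\circ\zeta^\xi=f\circ\tau$
is the projection to $S$, the divisor of the section
$(\varphi\circ\zeta^\xi)$ is the pullback of $C$ to $\CY$. Thus
$\rho(\lambda)=e$.
\qed
\bigskip

\noindent\textit{Proof of Theorem~\ref{main}.}
We apply Theorem~\ref{universal} with $N=9$. The blow-up $S$ of the
plane at nine generic points contains infinitely many irreducible
curves of self-intersection $-1$ (\cite{Nag2}, see also
\cite[Exercise~V.4.15]{Har}). Suppose that the cone
$\BQ_{\geq 0}\Eff_9$ is generated by the classes of finitely many
effective divisors. Each of these curves then has negative
intersection number with one of the divisors, and so is a component of
it. This is impossible, and hence $\BQ_{\geq 0}\Eff_9$ is not finitely
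generated.

Every element of $\BQ_{\geq 0}\Gamma(M)$ has a positive multiple in
the monoid $\Gamma(M)$. Therefore the preimage of
$\BQ_{\geq 0}\Gamma(M)$ in $\Lambda\otimes\BQ$ is
$\BQ_{\geq 0}\,\iota^{-1}(\Gamma(M))$, and the image of the latter
cone under $\rho$ is $\BQ_{\geq 0}\Eff_9$. Preimages and images of
finitely generated rational cones under linear maps are finitely
generated. So the cone $\BQ_{\geq 0}\Gamma(M)$ is not finitely
generated.

If a reductive group acts rationally on a finitely generated algebra,
then the invariants of a maximal unipotent subgroup form a finitely
generated algebra \cite[Theorem~9.4]{Gro}. For $k[\CO_M]$, these
invariants form a domain graded by $X(B)$, whose nonzero components
are indexed by $\Gamma(M)$. Since $\Gamma(M)$ is not finitely
generated, neither is $k[\CO_M]$.
\qed
\bigskip

\noindent\textit{Proof of Corollary~\ref{corhilbert}.}
Let $\theta_1,\ldots,\theta_c$ generate $X(G)$ as a monoid. Put
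$Z'=Z\oplus k^c$, where $G$ acts on the $t$-th new coordinate by
$\theta_t^{-1}$. Suppose that $k[Z']^H$ is finitely generated. Then so
is its subalgebra of invariants of the reductive group
$\SL(r)\times\SL(s-r)\subset J$. This subalgebra is a domain graded by
$X(J)\oplus\BZ^c$. Its component of degree $(\psi,d_1,\ldots,d_c)$ is
nonzero exactly when
$(\psi,\theta_1^{d_1}\cdots\theta_c^{d_c})\in\Lambda_+$ and all
$d_t\geq 0$. Hence the monoids $\Lambda_+$ and
$\rho(\Lambda_+)=\Eff_9$ are finitely generated, a contradiction.
\qed
\bigskip

\noindent\textit{Proof of Corollary~\ref{cordivisor}.}
The variety $\ov{\CO}_M$ is normal, by \cite{BZ}. The complement of
$\CO_M$ in $\ov{\CO}_M\setminus\operatorname{Supp}D$ has codimension
at least two, so
$$
k[\CO_M]=\bigcup_{d\geq 0}H^0(\ov{\CO}_M,\CO(dD)).
$$
Thus $k[\CO_M]$ is a quotient of the algebra in question, and the
claim follows from Theorem~\ref{main}.
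\qed

\end{document}
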